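\documentclass[10pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of long time existence]{A short proof of long time existence for a Boussinesq-like system with strong topography variations}
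\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textit{Abstract}. Chazel's Boussinesq-like system describes long surface waves of small amplitude $\e$ in water whose depth $h$ has variations of order one. Li, Saut and Xu proved that it has solutions on times of order $1/\e$ in two regimes. We give short, self-contained proofs of both theorems under the same hypotheses.
\begin{itemize}
\item[1).] \textbf{Slow oscillation ($\na h=O(\e)$, $1D$ and $2D$).} With $\sqrt\e\,\na\cdot\vv V$ and $\sqrt\e\,\na\eta$ as additional unknowns, the system is a first order symmetric hyperbolic system composed with a constant coefficient projector. The classical energy estimate then applies.
\item[2).] \textbf{Fast oscillation ($\na h=O(1)$, $1D$).} The spaces in the theorem are the domains of the powers of one skew-adjoint operator $L$. The passage between time and space regularity reduces to the relation $U_{tt}=L^2U+O(\e)$.
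\end{itemize}
The proofs include the construction of the solution, its uniqueness and its continuity in time.

\section{Introduction}

\subsection{The Boussinesq-like system over a strongly varying bottom}
Let $\e\in(0,1)$ be the common size of the nonlinear and dispersive effects, and let $h=h(x)$, $x\in\R^n$, $n=1,2$, be the depth of the water at rest. Without assuming that $h$ is close to a constant, Chazel \cite{Ch} derived the following system for a velocity variable $\vv V$ and the surface elevation $\eta$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&(1-\tfrac\e2\cP_h^1)\vv V_t+\sqrt h\,\na\eta+\tfrac\e2\bigl[\vv F_h+b_1\sqrt h\,\na\na\cdot(h^2\na\eta)+b_2\sqrt h\,\na(h\na h\cdot\na\eta)\\
&\hspace{4cm}+b_3\na h\,\na\cdot(h^{3/2}\na\eta)+b_4\sqrt h\,\na h(\na h\cdot\na\eta)\bigr]=0,\\
&(1-\tfrac\e2\cP_h^2)\eta_t+\na\cdot(\sqrt h\vv V)+\tfrac\e2f_h+\tfrac\e2\na\cdot\bigl[c_1h^2\na\na\cdot(\sqrt h\vv V)+c_2h\na h\,\na\cdot(\sqrt h\vv V)\\
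&\hspace{4cm}+c_3h^{3/2}\na(\na h\cdot\vv V)+c_4\sqrt h\,\na h(\na h\cdot\vv V)\bigr]=0.
\end{aligned}\right.
\end{equation}
Here
\begin{align*}
&\cP_h^1\vv V=a_1\na(h^2\na\cdot\vv V)+a_2\na(h\na h\cdot\vv V),\qquad
\cP_h^2\eta=d_1\na\cdot(h^2\na\eta)+d_2\na\cdot(h\eta\na h),\\
&\vv F_h=\frac1{\sqrt h}\Bigl[\eta\na\eta+\tfrac12\na|\vv V|^2+\vv V\cdot\na\vv V+\vv V\,\na\cdot\vv V+\frac1h\bigl(\tfrac12(\vv V\cdot\na h)\vv V-|\vv V|^2\na h\bigr)\Bigr],\\
&f_h=\na\cdot\bigl(\eta\vv V/\sqrt h\bigr).
\end{align*}
In the model, the twelve real coefficients are functions of four free parameters. We never use their expressions, and only assume one of the two sets of conditions introduced by Li, Saut and Xu \cite{LSX}:
\begin{itemize}
\item \textbf{Case $\na h=O(\e)$:}
\begin{equation}\label{slow}
a_1>0,\quad d_1>0,\quad b_1=c_1,\qquad\text{and, if $n=2$,}\quad a_2=0,\quad b_3=-c_3;
\end{equation}
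\item \textbf{Case $\na h=O(1)$, $n=1$:}
\begin{equation}\label{fast}
a_1>0,\quad a_2=d_1=d_2=0,\quad b_1=c_1<0,\quad b_2+c_2+b_3+c_3=0.
\end{equation}
\end{itemize}

Nonlinearity and dispersion become visible on times of order $1/\e$, so solutions are needed on that scale. Over a flat bottom they were obtained in \cite{BCL,SX,SWX,Bu}, among other works. For large bathymetry, see Bresch and M\'etivier \cite{BM} on the shallow water equations, M\'esognon-Gireau \cite{MG} on a modified Boussinesq--Peregrine system, and Fradin and Melinand \cite{FM} on the gravity water waves equations. For \eqref{sys}, the fully symmetric case was studied in \cite{Ch}, and the cases \eqref{slow} and \eqref{fast} were settled in \cite{LSX}. We know of no other proof of the two theorems of \cite{LSX}. Our aim is to give a simpler one.

\subsection{Main results}
We use the spaces of \cite{LSX}.

\begin{defi}
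For $s\ge0$ and $k\in\mathbb N$, the scalar space $X^s_{\e^k}$ and the vector space ${\bf X}^s_\e$ are defined by the norms
\[
\|u\|_{X^s_{\e^k}}^2=\|u\|_{H^s}^2+\e^k\|u\|_{H^{s+k}}^2,\qquad
\|\vv V\|_{{\bf X}^s_\e}^2=\|\vv V\|_{H^s}^2+\e\|\na\cdot\vv V\|_{H^s}^2 .
\]
\end{defi}

The following are the two main theorems of \cite{LSX}, with the dependence of the constants made explicit.

\begin{theorem}[Slow oscillation]\label{thm1}
Let $n\in\{1,2\}$, $s>\frac n2+2$ and $h_0,C_0,R>0$, and assume \eqref{slow}. There are $\e_0,T_0>0$ with the following property. If $0<\e<\e_0$ and
\[
h_0\le h\le2,\qquad\|\na h\|_{H^{s+2}}\le C_0\e,\qquad\|\vv V_0\|_{{\bf X}^s_\e}+\|\eta_0\|_{X^s_\e}\le R,
\]
then \eqref{sys} has a unique solution
\[
(\vv V,\eta)\in C\bigl([0,T_0/\e];{\bf X}^s_\e\times X^s_\e\bigr)\cap C^1\bigl([0,T_0/\e];{\bf X}^{s-1}_\e\times X^{s-1}_\e\bigr)
\]
with initial value $(\vv V_0,\eta_0)$. For a constant $C$ depending only on $a_1,d_1,h_0$,
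\begin{equation}\label{est1}
\max_{[0,T_0/\e]}\bigl(\|\vv V\|_{{\bf X}^s_\e}+\|\eta\|_{X^s_\e}\bigr)\le C\bigl(\|\vv V_0\|_{{\bf X}^s_\e}+\|\eta_0\|_{X^s_\e}\bigr).
\end{equation}
\end{theorem}

\begin{theorem}[Fast oscillation]\label{thm2}
Let $n=1$ and $h_0,R>0$, and assume \eqref{fast}. There are $\e_0,T_0>0$ with the following property. If $0<\e<\e_0$ and
\[
h_0\le h\le2,\qquad\|\p_xh\|_{H^4}\le1,\qquad\|V_0\|_{X^2_{\e^3}}+\|\eta_0\|_{X^2_{\e^2}}\le R,
\]
then \eqref{sys} has a unique solution $(V,\eta)\in C\bigl([0,T_0/\e];X^2_{\e^3}\times X^2_{\e^2}\bigr)$ with initial value $(V_0,\eta_0)$. For a constant $C$ depending only on $h_0$ and the twelve coefficients,
\begin{equation}\label{est2}
\begin{aligned}
\max_{[0,T_0/\e]}\bigl(\|V\|_{X^2_{\e^3}}^2+\|\eta\|_{X^2_{\e^2}}^2+\|V_t\|_{X^1_{\e^2}}^2+\|\eta_t\|_{X^1_\e}^2&+\|V_{tt}\|_{X^0_\e}^2+\|\eta_{tt}\|_{L^2}^2\bigr)\\
&\le C\bigl(\|V_0\|_{X^2_{\e^3}}^2+\|\eta_0\|_{X^2_{\e^2}}^2\bigr).
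\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The norms increase with $\e$, so for fixed data one can take for $R$ their norm at $\e=1$. The proof of Theorem \ref{thm1} uses only $s>2$ and $\|\na h\|_{H^{s+1}}\le C_0\e$.
\end{remark}

\subsection{Difficulties and strategies}\

\textbf{(1) Slow oscillation.} The system has third order terms with variable coefficients, and for $n=2$ the energy controls an extra derivative of $\vv V$ only through its divergence. In \cite{LSX} the terms are commuted with $(1-\Delta)^{s/2}$ group by group, with separate integrations by parts and cancellations. We take instead
$W=(\vv V,\sqrt\e\,\na\cdot\vv V,\eta,\sqrt\e\,\na\eta)$ as the unknown. The system becomes
\[
\PP\Bigl(\cM W_t+\sum_jA_j(W)\p_jW+A_0(W)W\Bigr)=0,\qquad\PP W=W,
\]
where $\PP$ is an orthogonal projector that commutes with derivatives. All the cancellations are expressed by the symmetry of the matrices $A_j$, which is checked by inspection. Since $\na A_j$ and $A_0$ are $O(\e)$, the usual $H^s$ estimate gives the time $1/\e$. The projector drops out of it, as Leray's projector does for the Euler equations.

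\textbf{(2) Fast oscillation.} Space derivatives now produce commutators of size one, so we differentiate in time, as in \cite{LSX}. Most of the proof there is spent comparing time and space regularity. This takes four coercivity estimates, six estimates that recover space derivatives, and four estimates on the initial time derivatives. We observe that the three product spaces in \eqref{est2} are the domains of $L^2$, $L$ and $L^0$ for a skew-adjoint operator $L$. This follows from one lemma on scalar second order operators. The system reads $U_t+LU=O(\e)$, hence $U_{tt}=L^2U+O(\e)$, and this relation gives the comparison in both directions. The spectral projectors of $L$ also provide the approximate solutions.

\textbf{(3) Borrowed ideas.} No result of \cite{LSX} is assumed, but two of its ideas are kept: the identity \eqref{defect}, and the energy correction $\beta$ of Lemma \ref{lem:pert}, which is essentially the functional $\wt E_2$ of that paper. Estimating time derivatives, or powers of the large operator, is a classical device in singular limits \cite{BK,MS,BM}; it was applied to Boussinesq systems in \cite{MG,SWX}. Adding a gradient to the unknowns is familiar from the Euler--Korteweg system \cite{BDD}. Projected symmetric hyperbolic systems occur as singular limits, in particular in the work of Duch\^ene, Duran and Msheik \cite{DDM} on hyperbolic relaxations of dispersive models. Our passage to the limit and proof of continuity in time follow the usual pattern for the Euler equations \cite[Chapter 3]{MB}.

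\section{Preliminary}

\subsection{Notations}
Functions are real valued. We set $\delta=\sqrt\e$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, $\Lambda=(1-\Delta)^{1/2}$ and $(f\,|\,g)_{H^\sigma}=(\Lambda^\sigma f\,|\,\Lambda^\sigma g)_{L^2}$. The constants implied by $\lesssim$ and $\sim$ may depend on the twelve coefficients and on $h_0$, and in Section \ref{sec:slow} on $s$ and $C_0$. They do not depend on $\e$, on the data, or on the truncation parameter $N$. We always take $\e$ small in terms of these constants.

\subsection{Technical lemmas}
We use the Sobolev product law
\begin{equation}\label{product}
\|fg\|_{H^c}\lesssim\|f\|_{H^a}\|g\|_{H^b}\qquad(a,b\ge c\ge0,\quad a+b-c>n/2).
\end{equation}
If $h_0\le h\le2$ and $\|\na h\|_{H^{k+1}}\le1$ with $k\in\mathbb N$, then for each real $\alpha$
\begin{equation}\label{chain}
\|\na(h^\alpha)\|_{H^k}\lesssim\|\na h\|_{H^k}.
\end{equation}
Indeed, in each term given by the chain rule one puts a highest derivative of $h$ in $L^2$ and the other factors in $L^\infty$. The next two lemmas are standard (for the first, compare \cite{Ka}), and we include their proofs.

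\begin{lemma}\label{lem:comm}
Let $s>\frac n2+1$, $\sigma\in\{0\}\cup[1,s]$, $w\in L^\infty$ and $\na w\in H^{s-1}$. Then
\[
\|[\Lambda^\sigma,w]f\|_{L^2}\lesssim\|\na w\|_{H^{s-1}}\|f\|_{H^{\sigma-1}},\qquad
\|wf\|_{H^\sigma}\lesssim\bigl(\|w\|_{L^\infty}+\|\na w\|_{H^{s-1}}\bigr)\|f\|_{H^\sigma}.
\]
\end{lemma}

\begin{proof}
The case $\sigma=0$ is trivial. For $\sigma\ge1$, Taylor's formula for $\langle\xi\rangle^\sigma-\langle\zeta\rangle^\sigma$ bounds the Fourier transform of the commutator by a multiple of
\[
\int\bigl(\langle\xi-\zeta\rangle^{\sigma-1}+\langle\zeta\rangle^{\sigma-1}\bigr)\,|\widehat{\na w}(\xi-\zeta)|\,|\widehat f(\zeta)|\,d\zeta .
\]
Apply \eqref{product} with $(a,b,c)=(s-\sigma,\sigma-1,0)$ and $(s-1,0,0)$. The second estimate follows from the first.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $Y\hookrightarrow X$ be Hilbert spaces, $\cF:Y\to X$ and $\theta>0$. Assume that on each ball of $Y$, for some $C$,
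\begin{equation}\label{lip}
\|\cF(U)-\cF(\wt U)\|_X\le C\|U-\wt U\|_X^\theta,\qquad
\bigl|(\cF(U)-\cF(\wt U)\,|\,U-\wt U)_X\bigr|\le C\|U-\wt U\|_X^2 .
\end{equation}
Let $I=[-T,T]$ and let $U_N\in C^1(I;Y)$ be bounded in $C(I;Y)$, with $U_N(0)\to U_0$ in $X$ and $\p_tU_N-\cF(U_N)\to0$ in $C(I;X)$. Then $U_N$ converges in $C^1(I;X)$, and weakly in $Y$ at each time, to a solution of $U_t=\cF(U)$, $U(0)=U_0$, which is weakly continuous in $Y$. Two solutions that are bounded in $Y$ on an interval and agree at one time coincide.
\end{lemma}

\begin{proof}
We have $\bigl|\frac d{dt}\|U_N-U_{N'}\|_X^2\bigr|\le2C\|U_N-U_{N'}\|_X^2+o(1)$ as $N,N'\to\infty$. By Gronwall's lemma $U_N$ converges in $C(I;X)$. The same inequality without $o(1)$ gives uniqueness. The bound in $Y$ gives the weak convergence and the weak continuity. The first condition in \eqref{lip} gives $\p_tU_N\to\cF(U)$ in $C(I;X)$.
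\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:slow}

\subsection{Reduction to a symmetric hyperbolic system}
Let $\cG^\sigma$ be the closed subspace of $H^\sigma(\R^n;\R^{2n+2})$ formed by the vectors
\[
W=(\vv V,p,\eta,\vv q)\qquad\text{with}\qquad p=\delta\na\cdot\vv V,\quad\vv q=\delta\na\eta .
\]
On this subspace $\|W\|_{H^\sigma}^2\le\|\vv V\|_{{\bf X}^\sigma_\e}^2+\|\eta\|_{X^\sigma_\e}^2\le2\|W\|_{H^\sigma}^2$. Let $\PP$ be the orthogonal projector of $L^2$ onto $\cG^0$. The constraints have constant coefficients, so $\PP$ is a Fourier multiplier, and it projects each $H^\sigma$ orthogonally onto $\cG^\sigma$. Integration by parts shows that, for $E=(\vv E_1,E_2,E_3,\vv E_4)\in L^2$,
\begin{equation}\label{kernel}
\PP E=0\quad\Longleftrightarrow\quad\vv E_1-\delta\na E_2=0\ \text{ and }\ E_3-\delta\na\cdot\vv E_4=0 .
\end{equation}

Put $\phi=b_1\na\cdot(h^2\vv q)+b_2h\na h\cdot\vv q$ and $\psi=\sqrt h\,p+\delta\,\vv V\cdot\na\sqrt h$, so that $\psi=\delta\na\cdot(\sqrt h\vv V)$. The two equations in \eqref{kernel} are exactly \eqref{sys} when
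\begin{align*}
\vv E_1&=\vv V_t+\sqrt h\,\na\eta+\tfrac\e2\vv F_h+\tfrac\delta2\bigl[-\phi\na\sqrt h+b_3\na h\,\na\cdot(h^{3/2}\vv q)+b_4\sqrt h\,\na h(\na h\cdot\vv q)\bigr],\\
2E_2&=a_1h^2p_t+\delta a_2h\na h\cdot\vv V_t-\sqrt h\,\phi,\\
E_3&=\eta_t+\na\cdot(\sqrt h\vv V)+\tfrac\e2f_h,\\
2\vv E_4&=d_1h^2\vv q_t+\delta d_2h\eta_t\na h-c_1h^2\na\psi-c_2h\psi\na h-\delta c_3h^{3/2}\na(\na h\cdot\vv V)-\delta c_4\sqrt h\,\na h(\na h\cdot\vv V).
\end{align*}
These expressions are of first order in $W$. The terms with a time derivative are $\cM W_t$, where $\cM=m+m_1$,
\[
m=\operatorname{diag}\bigl(I_n,\tfrac{a_1}2h^2,1,\tfrac{d_1}2h^2I_n\bigr),\qquad
m_1W=\tfrac\delta2\bigl(0,\ a_2h\na h\cdot\vv V,\ 0,\ d_2h\eta\na h\bigr).
\]
In the terms with a space derivative of $W$, replace that derivative by $\xi\in\R^n$. The linear terms, and the quadratic terms (which involve only the rows and columns of $\vv V$ and $\eta$), give respectively the matrices
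\[
\begin{pmatrix}
0&0&\sqrt h\,\xi&\vv g\,\xi^T\\
0&0&0&-\frac{b_1}2h^{5/2}\xi^T\\
\sqrt h\,\xi^T&0&0&0\\
\xi\,\wt{\vv g}^T&-\frac{c_1}2h^{5/2}\xi&0&0
\end{pmatrix},\qquad
\frac\e{2\sqrt h}\begin{pmatrix}
\xi\vv V^T+\vv V\xi^T+(\vv V\cdot\xi)I_n&\eta\,\xi\\
\eta\,\xi^T&\vv V\cdot\xi
\end{pmatrix},
\]
where $\vv g=\frac\delta4(2b_3-b_1)h^{3/2}\na h$ and $\wt{\vv g}=-\frac\delta4(2c_3+c_1)h^{3/2}\na h$. If $n=2$, then $\wt{\vv g}=\vv g$ by \eqref{slow}. If $n=1$, then
\[
(\wt g-g)V_x=-\tfrac12(b_3+c_3)h^{3/2}h_x\,p
\]
is a term of order zero in $W$, so we may replace $\wt g$ by $g$ in the matrix. Since $b_1=c_1$, both matrices are now symmetric. Thus \eqref{sys} is equivalent to
\begin{equation}\label{hyp}
\PP\bigl(\cM W_t+\cA(W)\bigr)=0,\quad\PP W=W,\qquad\text{where}\quad\cA(W)=\sum_{j=1}^nA_j(W)\p_jW+A_0(W)W .
\end{equation}
The matrices $A_0,\dots,A_n$ are affine in $W$, and $A_1,\dots,A_n$ are symmetric.

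Each entry of these matrices is a sum of products of a bounded constant, a power of $h$, and possibly some components of $\na h$, $\na^2h$ and $\e W$. In $A_0$ every product contains at least one such component. Hence \eqref{product}, \eqref{chain} and Lemma \ref{lem:comm} give, for $1\le j\le n$,
\begin{equation}\label{coef}
\|A_j(W)\|_{L^\infty}\lesssim1+\|W\|_{H^s},\qquad
\|\na A_j(W)\|_{H^{s-1}}+\|A_0(W)\|_{H^s}\lesssim\e\bigl(1+\|W\|_{H^s}\bigr).
\end{equation}

\subsection{\emph{A priori} energy estimate}
Let $\sigma\in\{0\}\cup[1,s]$, and set
\[
\langle Z,W\rangle_\sigma=(m\Lambda^\sigma Z\,|\,\Lambda^\sigma W)_{L^2},\qquad|W|_\sigma^2=\langle W,W\rangle_\sigma .
\]
This norm is equivalent to that of $H^\sigma$, with constants depending only on $a_1,d_1,h_0$. For $W\in\cG^\sigma$ the constraints give $\delta\|\eta\|_{H^\sigma}\le\|W\|_{H^{\sigma-1}}$, and also $\delta\|V\|_{H^\sigma}\le\|W\|_{H^{\sigma-1}}$ if $n=1$. Since $a_2=0$ if $n=2$, we get $\|m_1W\|_{H^\sigma}\lesssim\e\|W\|_{H^{\sigma-1}}$ in both dimensions. Applying Lemma \ref{lem:comm} to $[\Lambda^\sigma,m]$, we obtain
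\begin{equation}\label{mass}
\bigl|(\cM Z\,|\,W)_{H^\sigma}-\langle Z,W\rangle_\sigma\bigr|\lesssim\e\|Z\|_{H^{\sigma-1}}\|W\|_{H^\sigma}\qquad(Z,W\in\cG^\sigma).
\end{equation}
In particular $\cM$ is coercive on $\cG^\sigma$ for $\e<\e_0$, with $\e_0$ independent of the data.

For $1\le N\le\infty$, let $\PP_N$ be $\PP$ followed by the Fourier cut-off to $|\xi|\le N$. By the Lax--Milgram theorem, for each $f\in H^\sigma$ there is a unique $S_Nf\in\PP_NH^\sigma$ such that
\begin{equation}\label{SN}
\PP_N(\cM S_Nf-f)=0,\qquad\text{and}\qquad\|S_Nf\|_{H^\sigma}\lesssim\|\PP_Nf\|_{H^\sigma}.
\end{equation}
By uniqueness for $\sigma=0$, it does not depend on $\sigma$. System \eqref{hyp} becomes $W_t=\cF(W):=-S_\infty\cA(W)$. The following estimate serves both for solutions and for their differences.

\begin{prop}\label{prop1}
Let $\sigma\in\{1,s\}$, $1\le N\le\infty$, $W\in H^s$, $Z\in\PP_NH^{\sigma+1}$ and $f\in H^\sigma$. Then $u=\sum_{j=1}^nA_j(W)\p_jZ+f$ satisfies
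\[
|\langle S_Nu,Z\rangle_\sigma|\lesssim\e\bigl(1+\|W\|_{H^s}\bigr)\|Z\|_{H^\sigma}^2+\|f\|_{H^\sigma}\|Z\|_{H^\sigma}.
\]
\end{prop}

\begin{proof}
Since $Z=\PP_NZ$, we have $(\cM S_Nu\,|\,Z)_{H^\sigma}=(u\,|\,Z)_{H^\sigma}$. By \eqref{mass} and \eqref{SN},
\[
|\langle S_Nu,Z\rangle_\sigma|\lesssim|(u\,|\,Z)_{H^\sigma}|+\e\|u\|_{H^{\sigma-1}}\|Z\|_{H^\sigma}.
\]
The symmetry of $A_j$ gives
\[
(A_j\p_jZ\,|\,Z)_{H^\sigma}=\bigl([\Lambda^\sigma,A_j]\p_jZ-\tfrac12(\p_jA_j)\Lambda^\sigma Z\,\big|\,\Lambda^\sigma Z\bigr)_{L^2}.
\]
Lemma \ref{lem:comm} and \eqref{coef} bound this by a multiple of $\e(1+\|W\|_{H^s})\|Z\|_{H^\sigma}^2$. They also give $\|u\|_{H^{\sigma-1}}\lesssim(1+\|W\|_{H^s})\|Z\|_{H^\sigma}+\|f\|_{H^\sigma}$.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm1}}\

\textbf{Step 1. Uniform bound.} Let $W_0\in\cG^s$ correspond to the data. For $N<\infty$, solve
\[
\p_tW_N=-S_N\cA(W_N),\qquad W_N(0)=\PP_NW_0 .
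\]
This is an ordinary differential equation in $\PP_NL^2$ with a continuous polynomial right-hand side. Let $y=|W_N|_s$. Proposition \ref{prop1}, with $\sigma=s$, $Z=W=W_N$ and $f=A_0(W_N)W_N$, gives $|(y^2)'|\lesssim\e(1+y)y^2$. Since $y(0)\lesssim R$, there is $T_0\sim(1+R)^{-1}$ such that $W_N$ exists on $I=[-T_0/\e,T_0/\e]$ and
\begin{equation}\label{bound1}
|W_N(t)|_s\le2^{\e|t|/T_0}\,|\PP_NW_0|_s\qquad(t\in I).
\end{equation}

\textbf{Step 2. Existence and uniqueness.} We apply Lemma \ref{lem:limit} with $Y=\cG^s$ and $X=(\cG^1,\langle\cdot,\cdot\rangle_1)$. Let $W,\wt W$ lie in a ball of $\cG^s$ and let $Z=W-\wt W$. Then
\[
\cA(W)-\cA(\wt W)=\sum_{j=1}^nA_j(W)\p_jZ+\Gamma Z,
\]
where the matrix $\Gamma$ is bounded in $H^{s-1}$. Proposition \ref{prop1} with $\sigma=1$ and \eqref{product} give the second condition in \eqref{lip}. The same identity shows that $\cF$ is Lipschitz on this ball from the $H^{\sigma+1}$ norm to the $H^\sigma$ norm, for $\sigma=1$ and $\sigma=s-1$. Interpolating $H^2$ between $H^1$ and $H^s$ gives the first condition in \eqref{lip}.

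The error $e_N=\cM\p_tW_N+\cA(W_N)$ is bounded in $H^{s-1}$ by \eqref{SN} and \eqref{bound1}, and $\PP_Ne_N=0$. Hence
\[
\|\p_tW_N-\cF(W_N)\|_{H^1}=\|S_\infty e_N\|_{H^1}\lesssim\|(\PP-\PP_N)e_N\|_{H^1}\le N^{2-s}\|e_N\|_{H^{s-1}}\longrightarrow0 .
\]
The lemma gives a unique solution $W$. By \eqref{bound1}, $|W(t)|_s\le2^{\e|t|/T_0}|W_0|_s$, which proves \eqref{est1}.

\textbf{Step 3. Continuity in time.} The solution is weakly continuous in $\cG^s$, and $\limsup_{t\to0}|W(t)|_s\le|W_0|_s$. So it is strongly continuous at $t=0$. By uniqueness we may restart the construction at any time of $I$, and thus $W\in C(I;\cG^s)$. Finally $W_t=\cF(W)\in C(I;\cG^{s-1})$. \qed

\section{Proof of Theorem \ref{thm2}}

\subsection{Reduction of the system}
Let $H^{j,k}$ be the space with norm $\|u\|_{j,k}=\|\Lambda^j(1-\e\p_x^2)^{k/2}u\|_{L^2}$. For $k\ge0$ it is $X^j_{\e^k}$, with a uniformly equivalent norm, and $H^{0,-1}$ is the dual of $H^{0,1}$. Set
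\[
U=(V,\eta),\qquad\cH^j=H^{j,j+1}\times H^{j,j}\quad(j=0,1,2).
\]
The left-hand side of \eqref{est2} measures $U$ in $\cH^2$, $U_t$ in $\cH^1$ and $U_{tt}$ in $\cH^0$.

Under \eqref{fast}, system \eqref{sys} reads
\[
MV_t+A\eta_x+\tfrac\e2F_h=0,\qquad\eta_t+(KV)_x+\tfrac\e2f_h=0,
\]
where $Mf=f-\frac\e2a_1(h^2f')'$ and
\begin{align*}
Af&=\sqrt hf+\tfrac\e2\bigl[b_1\sqrt h(h^2f)''+b_2\sqrt h(hh'f)'+b_3h'(h^{3/2}f)'+b_4\sqrt h\,h'^2f\bigr],\\
Kf&=\sqrt hf+\tfrac\e2\bigl[c_1h^2(\sqrt hf)''+c_2hh'(\sqrt hf)'+c_3h^{3/2}(h'f)'+c_4\sqrt h\,h'^2f\bigr].
\end{align*}
The formal adjoint $A^*$ is obtained from $K$ by replacing $(c_1,c_2,c_3,c_4)$ with $(b_1,-b_2,-b_3,b_4)$. By \eqref{fast}, the terms in $f''$ and $f'$ cancel in $Kf-A^*f$, so
\begin{equation}\label{defect}
K=A^*+\e r,\qquad r=\tfrac12(b_3+c_3)h^{3/2}h''+\tfrac14(b_2+c_2+2c_4-2b_4)\sqrt h\,h'^2 .
\end{equation}

Call a function $w$ \emph{admissible} if $\|w\|_{L^\infty}+\|w'\|_{H^2}\lesssim1$. Such a function has two bounded derivatives. By Lemma \ref{lem:comm} with $s=3$, it is a bounded multiplier on $H^0,\dots,H^3$, hence on $H^{1,1}$ and $H^{2,1}$. The powers of $h$, the functions $h'$ and $h''$, and their sums and products are admissible. Thus $r$ is admissible, and each of $M$, $A$, $A^*$ has the form
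\begin{equation}\label{form}
P=w_0+\e w_1\p_x-\e w_2\p_x^2,\qquad w_0,\ w_1,\ w_2,\ 1/w_2\ \text{admissible},\quad w_0,w_2\gtrsim1 .
\end{equation}
The positivity comes from $a_1>0$, $b_1<0$ and the smallness of $\e$.

\begin{lemma}\label{lem:ell}
For small $\e$ and $j=0,1,2$, an operator of the form \eqref{form} is an isomorphism from $H^{j,j+1}$ onto $H^{j,j-1}$, and $\|Pf\|_{j,j-1}\sim\|f\|_{j,j+1}$.
\end{lemma}

\begin{proof}
The bilinear form of $P$ is $\int w_0fg+\e w_2f'g'+\e(w_1+w_2')f'g$. Its last term is $O(\delta\|f\|_{0,1}\|g\|_{0,1})$, so it is bounded and coercive on $H^{0,1}$. The Lax--Milgram theorem gives the case $j=0$.

Next let $f\in H^1$ and $Pf\in H^i$, with $i\in\{0,1,2,3\}$. We claim that $f\in H^{i+2}$ and $\|f\|_{i,2}\sim\|Pf\|_{H^i}$. The regularity, and the estimate for $i=0$, follow from $\e f''=(w_0f+\e w_1f'-Pf)/w_2$ and the case $j=0$. For $i\ge1$, apply the estimate for $i=0$ to $\Lambda^if$ and use Lemma \ref{lem:comm}:
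\[
\|f\|_{i,2}\lesssim\|P\Lambda^if\|_{L^2}\lesssim\|Pf\|_{H^i}+\|f\|_{i-1,2}.
\]
The claim follows by induction, the reverse inequality being immediate. The case $j=1$ is the claim for $i=1$. The case $j=2$ is the claim for $i=2$ plus $\delta$ times the claim for $i=3$.
\end{proof}

In particular $M$ is invertible, and the system takes the form
\begin{equation}\label{abstract}
U_t=\cF(U):=-LU-\e\cN(U),\qquad\cN(U)=BU+Q(U,U).
\end{equation}
Here, for $U=(V,\eta)$ and $Z=(v,\zeta)$,
\begin{gather*}
LU=\bigl(M^{-1}A\eta_x,\ (A^*V)_x\bigr),\qquad BU=\bigl(0,\ (rV)_x\bigr),\\
Q(U,Z)=\tfrac14\Bigl(M^{-1}\bigl[h^{-1/2}(\eta\zeta+3Vv)_x-h^{-3/2}h'Vv\bigr],\ \bigl(h^{-1/2}(\eta v+V\zeta)\bigr)_x\Bigr).
\end{gather*}
The bilinear map $Q$ is symmetric. We equip $\cH^0$ with the inner product $\langle U,Z\rangle=\int Vv+\frac\e2a_1h^2V_xv_x+\eta\zeta$, whose first two terms are the bilinear form of $M$. We set
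\[
|U|_0^2=\langle U,U\rangle,\qquad|U|_j^2=|U|_0^2+|L^jU|_0^2\quad(j=1,2).
\]

\begin{lemma}\label{lem:L}
The operator $L$ with domain $\cH^1$ is skew-adjoint in $\cH^0$, the domain of $L^2$ is $\cH^2$, and $|U|_j\sim\|U\|_{\cH^j}$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
The Fourier multiplier $\p_x$, from $H^{0,-1}$ to $L^2$, is closed on the domain $H^1$. By Lemma \ref{lem:ell}, the operator $\cD=\p_xA^*$, from $H^{0,1}$ to $L^2$, is therefore closed on the domain $H^{1,2}$. A function $\eta\in L^2$ is in the domain of its adjoint exactly when $f\mapsto(f_x\,|\,\eta)_{L^2}$ is continuous for the $H^{0,-1}$ norm, that is, when $\eta\in H^{1,1}$. For our inner product, $\cD^*\eta=-M^{-1}A\eta_x$. Hence $L=\bigl(\begin{smallmatrix}0&-\cD^*\\ \cD&0\end{smallmatrix}\bigr)$ is skew-adjoint.

For $U\in\cH^1$ and $j=0,1$ we have
\begin{align*}
\|U\|_{\cH^0}+\|LU\|_{\cH^j}&\sim\|A^*V\|_{0,-1}+\|(A^*V)_x\|_{j,j}+\|\eta\|_{L^2}+\|\eta_x\|_{j,j+1}\\
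&\sim\|A^*V\|_{j+1,j}+\|\eta\|_{j+1,j+1}\sim\|U\|_{\cH^{j+1}},
\end{align*}
and these quantities are finite simultaneously. The middle step compares Fourier weights, and the other two are Lemma \ref{lem:ell}. Since $|LU|_0^2\le|U|_0|L^2U|_0$, the remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:pert}
For $j=0,1$ and $U,Z\in\cH^{j+1}$,
\begin{equation}\label{bil}
|BU|_j\lesssim|U|_{j+1},\qquad|Q(U,Z)|_j\lesssim|U|_{j+1}|Z|_{j+1}.
\end{equation}
Moreover, there is a symmetric bilinear form $\beta$ such that, for $U,Z\in\cH^2$,
\begin{gather}
|\langle Q(U,Z),Z\rangle|\lesssim|U|_2|Z|_0^2,\qquad\delta|BZ|_0\lesssim|Z|_0,\label{skew}\\
|\beta(Z,Z)|\lesssim|Z|_1^2,\qquad|\langle BU,LZ\rangle-\beta(U,Z)|\lesssim|U|_0|Z|_1.\label{corr}
\end{gather}
\end{lemma}

\begin{proof}
Lemma \ref{lem:ell} gives $|(M^{-1}f,g)|_j\lesssim\|f\|_{j,j}+\|g\|_{j,j}$. Both components of an element of $\cH^{j+1}$ lie in $H^{j+1,j}$. This space is $H^1$ or $H^{2,1}$, and by Leibniz' rule it is an algebra, uniformly in $\e$. This proves \eqref{bil}.

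In $4\langle Q(U,Z),Z\rangle$, the terms in which $Z$ is differentiated add up to
\[
\int h^{-1/2}\bigl[\eta\,(v\zeta)_x+\tfrac12V(3v^2+\zeta^2)_x\bigr].
\]
After an integration by parts, every term is $O(\|U\|_{W^{1,\infty}}\|Z\|_{L^2}^2)$. Also $\delta|BZ|_0\lesssim\delta\|v\|_{H^1}\lesssim|Z|_0$. This proves \eqref{skew}.

Finally, write $A^*$ in the form \eqref{form} and put
\[
\beta(U,Z)=\int r\,(w_0V_xv_x+\e w_2V_{xx}v_{xx}).
\]
The first bound in \eqref{corr} is clear. For the second, integrate by parts:
\[
\langle BU,LZ\rangle-\beta(U,Z)=-\int V\bigl[r(A^*v)_{xx}-(rw_0v_x)_x+\e(rw_2v_{xx})_{xx}\bigr].
\]
In the bracket the terms $rw_0v_{xx}$ cancel, and so do the terms $\e rw_2v_{xxxx}$. What remains is a combination of $v$, $v_x$, $\e v_{xx}$ and $\e v_{xxx}$ with bounded coefficients. Its $L^2$ norm is $\lesssim\|v\|_{1,2}\lesssim|Z|_1$.
\end{proof}

\subsection{\emph{A priori} energy estimate}
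Let $\Pi_N$ be the spectral projector of the self-adjoint operator $-L^2$ on $[0,N^2]$. It commutes with $L$, is a contraction for each $|\cdot|_j$, and tends strongly to the identity in each $\cH^j$. Moreover $|(1-\Pi_N)U|_0\le N^{-1}|U|_1$. By \eqref{bil},
\begin{equation}\label{galerkin}
\p_tU_N=-LU_N-\e\Pi_N\cN(U_N),\qquad U_N(0)=\Pi_NU_0,
\end{equation}
is an ordinary differential equation in $\Pi_N\cH^0\subset\cH^2$ with a continuous polynomial right-hand side. Its solution is smooth in time.

\begin{prop}\label{prop2}
There is a constant $c\sim1$ with the following property. If $|U_0|_2\le\rho$ and $\e(1+\rho)\le c$, then $U_N$ exists for $\e(1+\rho)|t|\le c$, and for these times
\begin{equation}\label{bound2}
|U_N|_2\le2|U_0|_2,\qquad|\p_tU_N|_1+|\p_t^2U_N|_0\lesssim|U_0|_2,\qquad\Bigl|\frac d{dt}|\p_t^2U_N|_0^2\Bigr|\lesssim|U_0|_2^2 .
\end{equation}
\end{prop}

\begin{proof}
Drop the index $N$. Put $y=|U|_2$ and $\kappa=\e(1+y)$, and consider times at which $\kappa\le1$.

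\textbf{Step 1. The energy functional.} By \eqref{galerkin} and \eqref{bil}, $|U_t+LU|_1\lesssim\kappa y$. Since $U_{tt}+LU_t=-\e\Pi(BU_t+2Q(U,U_t))$, we obtain in turn
\begin{equation}\label{compare}
|U_t|_1\lesssim y,\qquad|U_{tt}+LU_t|_0\lesssim\kappa y,\qquad|U_{tt}-L^2U|_0\lesssim\kappa y .
\end{equation}
Therefore the functional
\[
E=|U|_0^2+|U_{tt}|_0^2-\e\beta(U_t,U_t)\qquad\text{satisfies}\qquad|E-y^2|\lesssim\kappa y^2 .
\]

\textbf{Step 2. Its derivative.} As $L$ is skew-adjoint, $\frac12\frac d{dt}|U|_0^2=-\e\langle\cN(U),U\rangle=O(\kappa y^2)$. Differentiating \eqref{galerkin} twice gives in the same way
\[
\tfrac12\tfrac d{dt}|U_{tt}|_0^2=-2\e\langle Q(U,U_{tt})+Q(U_t,U_t),U_{tt}\rangle-\e\langle BU_{tt},U_{tt}\rangle .
\]
By \eqref{bil}, \eqref{skew} and \eqref{compare}, the first term is $O(\kappa y^2)$ and the second is $O(\delta y^2)$. In particular $\bigl|\frac d{dt}|U_{tt}|_0^2\bigr|\lesssim y^2$. Using \eqref{corr} as well, we find more precisely
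\[
-\e\langle BU_{tt},U_{tt}\rangle=\e\langle BU_{tt},LU_t\rangle+O(\delta\kappa y^2)=\tfrac\e2\tfrac d{dt}\beta(U_t,U_t)+O(\kappa y^2).
\]
Hence $|E'|\lesssim\kappa y^2$.

\textbf{Step 3. Continuity argument.} As long as $y\le3\rho$, we have $\kappa\le3\e(1+\rho)\le3c$. If $c$ is small, this gives $\frac12y^2\le E\le\frac32y^2$ and $|E'|\le C_1\e(1+\rho)E$, with $C_1$ independent of $c$. Decreasing $c$ if necessary, we get $y(t)^2\le3e^{C_1c}y(0)^2\le4|U_0|_2^2$ for $\e(1+\rho)|t|\le c$. So $y$ does not reach $3\rho$ on this interval, and \eqref{bound2} follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm2}}
By Lemma \ref{lem:L}, $U_0=(V_0,\eta_0)$ satisfies $|U_0|_2\le\rho$ for some $\rho\sim R$. Take $T_0=c/(1+\rho)$, $I=[-T_0/\e,T_0/\e]$ and $\e_0\le c/(1+2\rho)$.

\textbf{Step 1. Existence and uniqueness.} We apply Lemma \ref{lem:limit} with $X=\cH^0$ and $Y=\cH^2$. For $Z=U-\wt U$,
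\[
\cF(U)-\cF(\wt U)=-LZ-\e BZ-\e Q(U+\wt U,Z).
\]
So \eqref{lip} follows from \eqref{bil}, \eqref{skew} and $|Z|_1^2\lesssim|Z|_0|Z|_2$. The error $\p_tU_N-\cF(U_N)=\e(1-\Pi_N)\cN(U_N)$ tends to zero in $C(I;\cH^0)$, because $\cN(U_N)$ is bounded in $\cH^1$. We obtain a unique solution $U$ of \eqref{abstract} on $I$ that is bounded in $\cH^2$, and $|U|_2\le2|U_0|_2$.

\textbf{Step 2. Continuity in time.} Set
\[
G(U)=\cF'(U)\cF(U)=L^2U+\e\bigl[L\cN(U)-\cN'(U)\cF(U)\bigr].
\]
By \eqref{bil}, the bracket is Lipschitz from the ball $|U|_2\le4\rho$ to $\cH^0$, uniformly in $\e$. After decreasing $\e_0$ in terms of $\rho$, we have on this ball
\begin{equation}\label{inverse}
|U-\wt U|_2\lesssim|U-\wt U|_0+|G(U)-G(\wt U)|_0 .
\end{equation}
At each time, $U_N\to U$ strongly and $\p_tU_N\rightharpoonup\cF(U)$ weakly in $\cH^1$, by Step 1 and \eqref{bound2}. Hence, by \eqref{bil},
\[
\p_t^2U_N=-\bigl(L+\e\Pi_N\cN'(U_N)\bigr)\p_tU_N\rightharpoonup G(U)\quad\text{weakly in }\cH^0 .
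\]
At $t=0$ this convergence is strong, since $\Pi_NU_0\to U_0$ in $\cH^2$. The last bound in \eqref{bound2} then gives
\[
|G(U(t))|_0^2\le|G(U_0)|_0^2+O(\rho^2|t|).
\]
Similarly, as $t\to0$ we have $U(t)\to U_0$ strongly and $\cF(U(t))\rightharpoonup\cF(U_0)$ weakly in $\cH^1$, so $G(U(t))\rightharpoonup G(U_0)$ weakly in $\cH^0$. By the last inequality this convergence is strong. By \eqref{inverse}, $U$ is continuous in $\cH^2$ at $t=0$. Our choice of $\e_0$ lets us restart the construction at any time of $I$, with $2\rho$ in place of $\rho$. By uniqueness, $U\in C(I;\cH^2)$.

\textbf{Step 3. The final estimate.} It follows that $U_t=\cF(U)\in C(I;\cH^1)$ and $U_{tt}=G(U)\in C(I;\cH^0)$. Taking weak limits in \eqref{bound2} gives $|U|_2+|U_t|_1+|U_{tt}|_0\lesssim|U_0|_2$ on $I$. By Lemma \ref{lem:L}, this is \eqref{est2}. \qed

\begin{thebibliography}{99}

\bibitem{BDD} S. Benzoni-Gavage, R. Danchin and S. Descombes, \emph{On the well-posedness for the Euler--Korteweg model in several space dimensions}, Indiana Univ. Math. J. 56 (2007), 1499--1579.

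\bibitem{BCL} J. L. Bona, T. Colin and D. Lannes, \emph{Long wave approximations for water waves}, Arch. Ration. Mech. Anal. 178 (2005), 373--410.

\bibitem{BM} D. Bresch and G. M\'etivier, \emph{Anelastic limits for Euler-type systems}, Appl. Math. Res. Express 2010, no. 2, 119--141.

\bibitem{BK} G. Browning and H.-O. Kreiss, \emph{Problems with different time scales for nonlinear partial differential equations}, SIAM J. Appl. Math. 42 (1982), 704--718.

\bibitem{Bu} C. Burtea, \emph{New long time existence results for a class of Boussinesq-type systems}, J. Math. Pures Appl. 106 (2016), 203--236.

\bibitem{Ch} F. Chazel, \emph{Influence of bottom topography on long water waves}, ESAIM Math. Model. Numer. Anal. 41 (2007), 771--799.

\bibitem{DDM} V. Duch\^ene, A. Duran and K. Msheik, \emph{Three-scale singular limits with applications to rapidly rotating fluids and the hyperbolization of dispersive systems}, arXiv:2606.01913.

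\bibitem{FM} T. Fradin and B. Melinand, \emph{Large-time existence for the gravity water waves equations}, arXiv:2611.32994.

\bibitem{Ka} T. Kato, \emph{Quasi-linear equations of evolution, with applications to partial differential equations}, Lecture Notes in Math. 448, Springer, 1975, 25--70.

\bibitem{LSX} Q. Li, J.-C. Saut and L. Xu, \emph{Long time existence for a Boussinesq-like system with strong topography variations}, arXiv:2507.17282.

\bibitem{MB} A. J. Majda and A. L. Bertozzi, \emph{Vorticity and incompressible flow}, Cambridge University Press, 2002.

\bibitem{MG} B. M\'esognon-Gireau, \emph{The Cauchy problem on large time for a Boussinesq--Peregrine equation with large topography variations}, Adv. Differential Equations 22 (2017), no. 7/8; arXiv:1512.02429.

\bibitem{MS} G. M\'etivier and S. Schochet, \emph{The incompressible limit of the non-isentropic Euler equations}, Arch. Ration. Mech. Anal. 158 (2001), 61--90.

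\bibitem{SWX} J.-C. Saut, C. Wang and L. Xu, \emph{The Cauchy problem on large time for surface-waves-type Boussinesq systems II}, SIAM J. Math. Anal. 49 (2017), 2321--2386.

\bibitem{SX} J.-C. Saut and L. Xu, \emph{The Cauchy problem on large time for surface waves Boussinesq systems}, J. Math. Pures Appl. 97 (2012), 635--662.

\end{thebibliography}
\end{document}
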